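# A Constant-Factor Approximation for Non-Preemptive Energy Aware Scheduling on Parallel Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A processor that can change its speed trades energy against delay. When jobs arrive over time and cannot be interrupted, this trade-off is poorly understood. On parallel machines, no polynomial-time constant-factor approximation has been known even for the basic problem of meeting deadlines with minimum energy.

We give such an algorithm, for a much more general problem. It handles any number of identical machines, arbitrary release dates, job-dependent energy costs of polynomial growth, and an arbitrary non-decreasing completion cost for each job. This covers deadlines, weighted flow time and weighted tardiness. A constant factor is also possible with precedence constraints in place of release dates. With both together, we show that weighted tardiness plus energy has no constant-factor approximation even on one machine, assuming the Unique Games Conjecture and P ≠ NP.

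## 1 Introduction

In the speed scaling model of Yao, Demers, and Shenker [21], a machine running at speed $s$ consumes power $s^\beta$, for a constant $\beta>1$. Each job has a work requirement $\rho_j$, a release date and a deadline, and the goal is to minimize energy. With preemption, the single machine problem is solvable in polynomial time.

Without preemption it is strongly NP-hard, and Antoniadis and Huang [1] gave a constant-factor approximation for one machine. For $m$ machines, the known polynomial-time ratios depend on the instance. They are $m^\beta n^{(\beta-1)/m}$ [2] and $O_\beta((\rho_{\max}/\rho_{\min})^\beta)$ [4, 9]. Bampis, Letsios, and Lucarelli [4] left the existence of a constant ratio as their main open question. Im and Shadloo [16] later gave an approximation scheme that runs in quasi-polynomial time.

A second line of work adds the energy cost to a quality of service metric. Carrasco, Iyengar, and Stein [6] obtained constant ratios on one machine, with precedence constraints, for weighted completion time and for weighted tardiness. Their tardiness algorithm does not allow release dates. They left that case open and suggested parallel machines as a further direction.

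Related results are known for fixed processing times under resource augmentation. Bansal et al. [5] treat single machine instances in polynomial time, using extra machines as well as extra speed for weighted tardiness. Im, Li, Moseley, and Torng [15] treat parallel machines in quasi-polynomial time.

### 1.1 Our results

Job $j$ pays $f_j(C_j)$ for completing at time $C_j$, where $f_j$ is any non-negative, non-decreasing function, possibly infinite. It pays $\mathcal E_j(s_j)$ for running at speed $s_j$. As in the tardiness result of [6], we require only that $\mathcal E_j(\gamma s)\le\gamma^{\beta-1}\mathcal E_j(s)$ for $\gamma\ge1$. Section 2.1 gives the details, including a mild condition on the encoding of the input.

**Theorem 1.1.** *Given $n$ jobs with release dates and $m$ identical machines, a randomized polynomial-time algorithm computes a non-preemptive schedule whose expected cost $\sum_j \mathcal E_j(s_j)+\sum_j f_j(C_j)$ is at most $O(\beta)^{3\beta}$ times the optimum.*

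The ratio does not depend on $n$, $m$, the job sizes or the functions $f_j$. Taking $f_j$ to be $0$ up to a deadline and $\infty$ afterwards answers the question of [4]. Taking $f_j(C)=w_j(C-d_j)^+$ answers the question of [6] on release dates, for any number of machines. Weighted flow time and the weighted number of late jobs are covered as well.

If precedence constraints replace the release dates, the method of [6] extends to this setting with little change (Theorem 4.1). The two kinds of constraints cannot be combined.

**Theorem 1.2.** *Fix a rational $\beta>1$ and assume the Unique Games Conjecture. Given jobs with release dates and precedence constraints on one machine with power function $s^\beta$, it is NP-hard to approximate weighted tardiness plus energy within any constant factor. The same holds for minimizing energy under hard deadlines.*

A proof of the conjecture was recently announced [19]. Given that result, Theorem 1.2 is unconditional NP-hardness.

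### 1.2 Our Methodology

Independent rounding of a time-indexed linear program works well for preemptive energy problems, because an overload can be repaired by running faster [3]. Without preemption, $m$ long jobs may cover the whole window of a short job, and no bounded speed-up repairs this.

We therefore use a family of linear programs, one for each dyadic time interval and each number $k$ of machines that are busy throughout it. A job that occupies an interval pays for the program of the jobs released inside it. Programs that refer to the values of smaller programs were used for machine minimization by Chuzhoy, Guha, Khanna, and Naor [8]; see also Yaw [22]. Accounting for the delay that a running job imposes on newly released jobs is an idea from [5].

The direct rounding of such a recursion loses a factor that grows with $m$, since a job may be rescheduled by each of the $m$ jobs that cover its release date. We avoid this loss with the parking rule of Konheim and Weiss [18]. Each job requests an interval and a level $l$, and takes the highest free machine numbered at most $l$. A request fails only when, for some $t$, there are $t$ requests of level at most $t$ above it. The failed job then uses a backup request drawn from a program with $t$ busy machines.

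Shrinking the requested intervals at random makes this event exponentially unlikely in $t$. That pays for the number of ways in which the recursion can reach level $t$. It also lets us shrink backup requests by a further factor of order $t^2$, so that the loads of all generations of backups have a bounded sum.

For the lower bound, we show that the scheduling problem encodes a directed cut problem whose objective is a sum of $\beta$-th powers. We prove that problem hard with Russo's formula and Friedgut's junta theorem, following their use by Dinur and Safra [10] and the cut reductions of Chawla et al. [7].

## 2 Problem Formulation

### 2.1 Problem Setting

There are $n$ jobs and $m\le n$ identical machines. Job $j$ must run on one machine during a single interval that starts no earlier than $r_j$. It may use any constant speed $s_j>0$. A speed limit would make it NP-hard to decide whether given deadlines can be met at all.

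Write $\nu=\beta-1$, and let $e_j(p)=\mathcal E_j(\rho_j/p)\ge 0$ be the energy cost of running job $j$ for a duration $p$. The growth condition becomes the following.

**Assumption 2.1.** $e_j(p/\gamma)\le\gamma^\nu e_j(p)$ for all $p>0$ and $\gamma\ge1$.

We denote the optimal cost by $\mathrm{OPT}$ and assume it is finite. We also need the numbers involved to have polynomial length.

**Assumption 2.2.** We are given a polynomially bounded integer $H$ such that, after rescaling time, the release dates are integers and some optimal schedule lies in $[0,2^H)$ with all durations at least $2$. At integer arguments up to $2^H$, the finite non-zero values of $f_j$ and $e_j$ have logarithms of polynomial magnitude, and can be rounded up to a power of two in polynomial time.

This holds for the standard cost $\mathcal E_j(s)=v_j\rho_js^{\beta-1}$ with deadlines, weighted flow time or weighted tardiness, when the data are integers and the coefficients are positive. In these cases $\log\mathrm{OPT}$ is polynomially bounded, which bounds durations from below and completion times from above.

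Let $\hat f_j$ and $\hat e_j$ be the rounded functions, with the values $0$ and $\infty$ unchanged.

### 2.2 Level-Indexed Formulation

A *slot* is an interval $[i2^a,(i+1)2^a)$ contained in $U_0=[0,2^H)$, where $i$ and $a$ are integers. Any two slots are nested or disjoint. We write $V^-$ and $V^+$ for the endpoints of a slot $V$. For $|V|\ge1$ let
$$c_j(V)=\hat f_j(V^+)+\hat e_j(|V|).$$
For a slot $U\ne U_0$ let $J(U)=\{j: U^-<r_j<U^+\}$, and let $J(U_0)$ be the set of all jobs.

Let $g_k$ be the smallest power of two that is at least $256(k+1)^2$. Then
$$g_k\le512(k+1)^2,\qquad \sum_{k\ge0}\frac{128}{g_k}\le1. \tag{2.1}$$
Let $D_k(V)$ be the partition of $V$ into $g_k$ equal slots, which we call its *pieces*.

A *context* is either the root $(U_0,0)$ or a pair $(U,k)$ with $U\ne U_0$ and $1\le k\le m$. We call $k$ its *level*. The context describes the jobs of $J(U)$ when $k$ machines are busy throughout $U$. Its linear program has two kinds of non-negative variables:

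- $x_{jVl}$, for each $j\in J(U)$, each level $k<l\le m$, and each slot $V\subseteq U$ with $|V|\ge1$ and $V^-\ge r_j$;
- $y_j$, for each $j\in J(U)$, which indicates that $j$ *escapes* to the end of $U$. These variables are absent at the root.

We define the value $\Phi(U,k)$ by downward induction on $k$, as the minimum of
$$\sum_{j}\hat f_j(U^+)\,y_j+\sum_{j,V,l}\Big(c_j(V)+2^{k-l-1}\sum_{W\in D_k(V)}\Phi(W,l)\Big)x_{jVl} \tag{2.2}$$
subject to the following constraints.

1. Every job is placed or escapes. For $j\in J(U)$:
$$y_j+\sum_{V,l}x_{jVl}=1. \tag{2.3}$$
2. Each level holds one job at a time. For every level $l$ and time $\tau$:
$$\sum_j\sum_{V\ni\tau}x_{jVl}\le1. \tag{2.4}$$

Variables of infinite cost are deleted. An infeasible program has value $\infty$, and $\Phi(U,k)=0$ when $J(U)$ is empty. We write $\Phi_0=\Phi(U_0,0)$.

**Lemma 2.1.** $\Phi_0\le4^\beta\,\mathrm{OPT}$.

*Proof.* Take the optimal schedule of Assumption 2.2. The interval of job $j$ contains a slot $V_j^*$ of length at least $1$ that covers more than a quarter of it. With $c_j^*=c_j(V_j^*)$, Assumption 2.1 gives $\sum_jc_j^*\le2\cdot4^\nu\,\mathrm{OPT}$.

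Order these slots by non-increasing length, and let $l_j^*$ be one plus the number of earlier slots that contain $V_j^*$. Then $l_j^*\le m$. If an earlier slot contains a later one, the later one has a larger level. In particular, slots of equal level are disjoint.

Call $(U,k)$ *genuine* if it is the root, or if $U\subseteq V_i^*$ for some job $i$ with $l_i^*=k$. We prove by downward induction on $k$ that every genuine context satisfies
$$\Phi(U,k)\le2\sum_{j\in J(U)}c_j^*.$$

At the root, place each job $j$ at $(V_j^*,l_j^*)$. In any other genuine context, a job $j\in J(U)$ has $(V_j^*)^-\ge r_j>U^-$. So $V_j^*$ lies either strictly inside $U$ or to the right of $U$. In the first case $l_j^*>k$, and we place $j$ at $(V_j^*,l_j^*)$. In the second case we let $j$ escape, at cost $\hat f_j(U^+)\le c_j^*$.

This solution satisfies (2.3) and (2.4). The terms of (2.2) that do not involve $\Phi$ sum to at most $\sum_{j\in J(U)}c_j^*$.

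For a fixed $l$, the pieces $W$ of the slots used at level $l$ are disjoint, and each context $(W,l)$ is genuine. By induction their values sum to at most $2\sum_{j\in J(U)}c_j^*$. Since $\sum_{l>k}2^{k-l-1}\le\frac12$, the claim follows. At the root it gives the lemma. ∎

**Lemma 2.2.** *All the programs can be solved in polynomial time, in a form that allows sampling from their solutions.*

*Proof.* Call an integer $\tau$ *critical* if it is a release date or if $\hat f_j(\tau)\ne\hat f_j(\tau+1)$ for some $j$. There are polynomially many critical points, and binary search finds them. Each lies in the interior of at most $H$ slots. In particular, only polynomially many contexts have $J(U)\neq\emptyset$.

A *cell* is a maximal slot with no critical point in its interior. The cells partition $U_0$, and there are polynomially many of them. Every slot lies within a cell or is one of the polynomially many slots just counted, which are unions of cells.

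Fix $j$, $l$, a cell and a length. The variables $x_{jVl}$ for the slots of that length in that cell are either all absent, or all present with the same cost. Replacing each such class of variables by its average preserves (2.2) and (2.3). It replaces the left side of (2.4) by its average over the cell. So one variable per class, and one constraint (2.4) per cell and level, suffice. To sample a slot, we choose a class and then a uniformly random member.

We solve these programs in order of decreasing $k$ and take basic solutions. Their bit length is polynomial regardless of the objective, so all of them have a common denominator $\mathcal D$ of polynomial length. The values $\Phi$ then have denominators dividing $\mathcal D^{m+1}$ times a power of two of polynomial length. Hence all coefficients have polynomial length. ∎

## 3 Approximation Algorithm for Jobs with Release Dates

Figure 3.1 shows the algorithm, which we call Schedule by Requests and Backups (SRB).

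> **Schedule by Requests and Backups (SRB)**
>
> 1. Solve the programs (2.2)–(2.4).
> 2. For each context $\kappa$ of finite value and each of its jobs $j$, make an independent draw $X_{\kappa,j}$ from the solution.
> 3. Open the root. Process requests by non-increasing length, seating or blocking each one and opening further contexts.
> 4. Make each job a guest of one seated request.
> 5. Give each job the duration (3.1), and run it inside the slot of its host.
>
> *Figure 3.1: The SRB algorithm.*

In step 2, for $\kappa=(U,k)$, the draw $X_{\kappa,j}$ is *escape* with probability $y_j$. Otherwise we choose $(V,l)$ with probability $x_{jVl}$, choose a piece $W\in D_k(V)$ uniformly, and set $X_{\kappa,j}=(W,l)$. We write $\bar W=V$ for the slot from which $W$ was cut. Note that $\Phi(W,l)$ is finite.

In step 3, *opening* a context turns each of its draws $(W,l)$ into a pending *request* with slot $W$ and level $l$. We repeatedly process a longest pending request $(W,l)$, breaking ties by a fixed rule. A machine is *occupied at $W$* if a request already seated on it has a slot containing $W$.

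- If all the machines $1,\dots,l$ are occupied at $W$, the request is *blocked*.
- Otherwise it is *seated* on the highest-numbered machine $i\le l$ that is not occupied at $W$. If $i=l$, we open the context $(W,l)$.

New requests are shorter than $W$, so requests are processed in order of non-increasing length. Hence the slots seated on one machine are disjoint, and so are the slots of the opened contexts of one level. Each job therefore makes at most $m$ requests, and the algorithm runs in polynomial time.

For an integer $t\ge0$, let $N_t(\tau)$ be the number of requests, seated or blocked, that have level at most $t$ and whose slot contains $\tau$. Let $Q(\tau)$ be the number of blocked requests whose slot contains $\tau$.

**Lemma 3.1.** *Suppose that the request $(W,l)$ is blocked. Let $t\ge l$ be the largest index such that machines $1,\dots,t$ are occupied at $W$ at that moment. Then the $t$ occupying requests have level at most $t$. The one on machine $t$ has level exactly $t$, and so it opened a context.*

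*Proof.* If $t=m$ the first claim is clear. Otherwise machine $t+1$ is not occupied at $W$. So it was not occupied at the slot of any of the $t$ requests when that request was processed. A request of level greater than $t$ would then have been seated on a machine numbered above $t$.

The second claim follows because a request on machine $t$ has level at least $t$. ∎

In step 4, job $j$ starts by *consulting* its draw at the root, which is a request. Let $W$ be the slot of its current request.

- **(a)** If the request is seated, $j$ becomes an *early guest* of that request.

Otherwise take $t$ as in Lemma 3.1. Let $V$ be the shortest of the $t$ occupying slots, and let $U$ be the one on machine $t$.

- **(b)** If $r_j\le V^-$, then $j$ becomes an early guest of the occupying request with slot $V$.
- **(c)** Otherwise $V^-<r_j\le W^-<V^+$, so $r_j$ is interior to all $t$ slots. Thus $j\in J(U)$ and $N_t(r_j)\ge t$. The job now consults $X_{(U,t),j}$. If this draw is an escape, $j$ becomes a *late guest* of the request on machine $t$. If not, the draw is a request of level greater than $t$, and we repeat with that request.

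Levels increase, so the procedure ends. Let $W_j$ be the slot of the last request that $j$ considered. It is contained in the slot of the host of $j$.

In step 5, job $j$ receives the duration
$$p_j=\int_{W_j}\frac{d\tau}{1+Q(\tau)}. \tag{3.1}$$
Consider a seated request with slot $V$. On its machine, we run its early guests consecutively starting at $V^-$, in increasing order of $W_j^+$. We run its late guests consecutively ending at $V^+$, in increasing order of $W_j^-$.

### 3.1 Feasibility

**Lemma 3.2.** *The schedule is feasible. An early guest $j$ completes by $W_j^+$, and a late guest completes by the end of the slot of its host.*

*Proof.* Fix a host with slot $V$. The last request of each guest is either the host itself or a blocked request. So each time $\tau$ lies in $W_j$ for at most $1+Q(\tau)$ guests. By (3.1), for every interval $I\subseteq V$,
$$\sum_{\text{guests } j:\ W_j\subseteq I}p_j\le|I|.$$

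Taking $I=V$ shows that the guests fit in $V$ without overlap. Taking $I=[V^-,W_j^+)$ shows that an early guest $j$ completes by $W_j^+$. It starts no earlier than $V^-\ge r_j$. Taking $I=[W_j^-,V^+)$ shows that a late guest $j$ starts no earlier than $W_j^-\ge r_j$.

Hosts on the same machine have disjoint slots, which completes the proof. ∎

### 3.2 Expected Cost

We first show that crowded time points are rare, even after conditioning on a few draws. Let
$$S=\sum_{t\ge0}(t+1)^{2\nu}2^{-t}=O(\beta)^{2\beta}.$$

**Lemma 3.3.** *Condition on the values of any $h$ specified draws. For all times $\tau,\tau'$ and every integer $t\ge0$,*
$$\Pr[N_t(\tau)\ge t]\le64^h\,16^{-t}, \tag{3.2}$$
$$\mathbb E\big[\mathbf 1\{N_t(\tau)\ge t\}\,(1+Q(\tau'))^\nu\big]\le64^h\,4^{-t}\sqrt S. \tag{3.3}$$

*Proof.* Reveal the remaining draws of each context at the moment it is opened. They are independent of everything revealed before.

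Suppose a context of level $k$ whose slot contains $\tau$ is opened. Let $Y$ be the number of its unconditioned draws that count towards $N_t(\tau)$. This is a sum of independent indicators. By (2.4) and the uniform choice of pieces, its mean is at most $t/g_k$. Hence, given the past,
$$\mathbb E[64^Y]\le e^{64t/g_k}.$$
The product of the terms $64^Ye^{-64t/g_k}$ over these contexts is therefore a supermartingale with finitely many steps.

At most one opened context of each level contains $\tau$. Contexts that do not contain $\tau$ contribute nothing to $N_t(\tau)$, and the conditioned draws contribute at most $h$. By (2.1),
$$\mathbb E\big[64^{N_t(\tau)}\big]\le64^h\exp\Big(\sum_k 64t/g_k\Big)\le64^h4^t.$$
Markov's inequality gives (3.2).

Next let $M$ be the largest integer with $N_M(\tau')\ge M$. By Lemma 3.1, every blocked request containing $\tau'$ has level at most $M$. Hence
$$Q(\tau')\le N_M(\tau')\le N_{M+1}(\tau')\le M.$$
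By (3.2), $\Pr[M=q]\le64^h16^{-q}$ for every $q$. So $\mathbb E[(1+Q(\tau'))^{2\nu}]\le64^hS$. Combining this with (3.2) by the Cauchy–Schwarz inequality gives (3.3). ∎

We now count the ways in which a context can be opened. A *lineage* of length $h$ is a sequence $\lambda=(\kappa_0,j_1,\kappa_1,\dots,j_h,\kappa_h)$ of contexts and jobs, where $\kappa_0$ is the root and the levels strictly increase. It *occurs* if $X_{\kappa_{i-1},j_i}=\kappa_i$ for every $i$. Every opened context is the end of a lineage that occurs.

We consider only lineages whose probability $P(\lambda)$ of occurring is positive. Define
$$A_k=\sum_{\lambda\text{ ending at level }k}P(\lambda)\,64^{h(\lambda)}\,\Phi(\kappa_{h(\lambda)}),$$
where $h(\lambda)$ is the length of $\lambda$.

**Lemma 3.4.** $A_k\le2^k\Phi_0$ *for every $k$.*

*Proof.* We have $A_0=\Phi_0$. For a context $\kappa$ of level $k$ and for $l>k$, the objective (2.2) gives
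$$\sum_{j,W}\Pr[X_{\kappa,j}=(W,l)]\,\Phi(W,l)=\frac1{g_k}\sum_{j,V}x_{jVl}\sum_{W\in D_k(V)}\Phi(W,l)\le\frac{2^{l-k+1}}{g_k}\,\Phi(\kappa).$$
The draws of $\kappa$ are independent of those in any lineage ending at $\kappa$. Splitting off the last step of each lineage, and using induction and (2.1), we get
$$A_l\le\sum_{k<l}64\cdot\frac{2^{l-k+1}}{g_k}\,A_k\le2^l\Phi_0\sum_{k<l}\frac{128}{g_k}\le2^l\Phi_0. \qquad∎$$

**Theorem 3.1.** *The expected cost of the SRB schedule is at most $2048^\beta S^{3/2}\,\mathrm{OPT}$.*

*Proof.* Give each draw of job $j$ in a context $(U,k)$ a *charge*. An escape is charged $\hat f_j(U^+)$. A draw $(W,l)$ is charged
$$g_k^\nu\,c_j(\bar W)\cdot\frac1{|W|}\int_W(1+Q(\tau))^\nu\,d\tau.$$

We claim that the cost of a job is at most the total charge of the draws it consults. Suppose its last request comes from a context of level $k$, so that $|\bar W_j|=g_k|W_j|$. Assumption 2.1, (3.1), and Jensen's inequality for the convex function $z^{-\nu}$ give
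$$e_j(p_j)\le g_k^\nu\Big(\frac{p_j}{|W_j|}\Big)^{-\nu}e_j(|\bar W_j|)\le g_k^\nu\,\hat e_j(|\bar W_j|)\cdot\frac1{|W_j|}\int_{W_j}(1+Q(\tau))^\nu\,d\tau.$$
By Lemma 3.2, the completion cost of an early guest is at most $\hat f_j(\bar W_j^+)$. That of a late guest is at most the charge of its escape. This proves the claim.

Job $j$ consults its draw in $\kappa=(U,k)$ only if a lineage ending at $\kappa$ occurs and $N_k(r_j)\ge k$. At the root, both conditions hold trivially.

Fix such a lineage $\lambda$, of length $h$, and a value of $X_{\kappa,j}$. This conditions on $h+1$ draws. By Lemma 3.3, the conditional expectation of the charge times $\mathbf 1\{N_k(r_j)\ge k\}$ is at most
$$64^{h+1}\,4^{-k}\sqrt S\,g_k^\nu$$
times $c_j(\bar W)$ for a request, or times $\hat f_j(U^+)$ for an escape. Weight these last two quantities by the probability of the value, and sum over values and jobs. By (2.2) the sum is at most $\Phi(\kappa)$.

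Summing over all lineages, and using Lemma 3.4 and (2.1), the expected cost is at most
$$64\sqrt S\sum_k4^{-k}g_k^\nu A_k\le64\cdot512^\nu\sqrt S\,\Phi_0\sum_k(k+1)^{2\nu}2^{-k}\le512^\beta S^{3/2}\,\Phi_0.$$
Lemma 2.1 completes the proof. ∎

This proves Theorem 1.1. Every outcome of positive probability has finite cost, so hard deadlines are always met.

## 4 Extension to Precedence Constraints

### 4.1 Precedence Constraints without Release Dates

For completeness, we combine the interval-indexed rounding of [6, 14] with list scheduling.

**Theorem 4.1.** *With precedence constraints and no release dates, the problem on $m$ machines has a deterministic $12\cdot96^\nu$-approximation algorithm.*

*Proof.* For $p\in\{1,2,4,\dots,2^H\}$ and $0\le t\le H$, let the variable $z_{jpt}\ge0$ represent a duration in $[p,2p)$ and a completion time in $[2^t,2^{t+1})$. Its cost is $\hat f_j(2^t)+\hat e_j(p)$, and it is deleted if this cost is infinite. Put
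$$Z_{jt}=\sum_{p,\,t'\le t}z_{jpt'},\qquad P_{jt}=\sum_{p,\,t'\le t}p\,z_{jpt'}.$$
We require $Z_{jH}=1$ for each job. For every $t$ we also require:

- $Z_{it}\ge Z_{jt}$ whenever $i\prec j$;
- $\sum_jP_{jt}\le m2^{t+1}$;
- $\sum_{j\in\mathcal C}P_{jt}\le2^{t+1}$ for every chain $\mathcal C$.

A longest path computation separates the chain constraints. The optimal schedule shows that the value of this program is at most $2\cdot2^\nu\,\mathrm{OPT}$.

Let $t_j$ be the first $t$ with $Z_{jt}\ge\frac12$. Then $i\prec j$ implies $t_i\le t_j$, and $\hat f_j(2^{t_j})$ is at most twice the fractional completion cost of $j$. Apply Markov's inequality to the distribution of $p$ conditioned on $t\le t_j$. It gives a duration $p_j\le6P_{jt_j}$ whose energy cost is at most six times the fractional energy cost of $j$.

With these durations, list scheduling [13] runs the jobs with $t_j=t$ in time at most $24\cdot2^t$. Speed them up by a factor of $48$ and place them in $[2^{t-1},2^t)$. The result is feasible and costs at most $6\cdot48^\nu$ times the value of the program. ∎

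### 4.2 Precedence Constraints with Release Dates

We prove Theorem 1.2 through an intermediate problem, **Power Cut**. Its input is a vertex set with two terminals $\top$ and $\bot$, and groups $G_0,\dots,G_{q-1}$ of arcs, with parallel arcs allowed. For a set $B$ with $\top\in B$ and $\bot\notin B$, let $\mathrm{cut}_i(B)$ be the number of arcs of $G_i$ that leave $B$. The goal is to minimize $\sum_i\mathrm{cut}_i(B)^\beta$.

We use three standard statements. For a Boolean function $F$ on $\{0,1\}^L$, let $\mu_p(F)$ be its mean when the bits are independently $1$ with probability $p$. Let $I_p(F)$ be the expected number of coordinates whose flip changes $F$.

- **Russo's formula** [20]. If $F$ is monotone, then $\frac{d}{dp}\mu_p(F)=I_p(F)$.
- **Friedgut's theorem** [11], in its biased form [10, 12]. For every $R$ there is a $D$ with the following property. If $p\in[1/R,1-1/R]$ and $I_p(F)\le R$, then $F$ is within distance $0.01$, under $\mu_p$, of a Boolean function of at most $D$ coordinates (a *$D$-junta*).
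- **The Unique Games Conjecture** [17]. An instance is a bipartite graph with a permutation $\pi_e$ of $[L]$ on each edge $e=(u,v)$. A labelling satisfies $e$ if $\pi_e$ maps the label of $u$ to that of $v$. For every $\eta>0$ there is an $L$ for which it is NP-hard to decide whether at least a $1-\eta$ fraction of the edges can be satisfied, or at most an $\eta$ fraction.

**Lemma 4.1.** *Under the Unique Games Conjecture, Power Cut is NP-hard to approximate within any constant factor, even on instances with a positive optimum.*

*Proof.* We may give the arcs weights and the groups coefficients, provided all of them lie between $1/\mathrm{poly}$ and $\mathrm{poly}$. To remove them, absorb the coefficients into the weights, scale, round to integers, and use parallel arcs. This changes the gap by a factor of at most $2^\beta$.

Fix $C\ge1$. Choose an integer $R$ with $R^\nu\ge2C8^\beta$, and let $K=800CR$. Take $D$ from Friedgut's theorem, and take $\eta<\min\{1/K,\,1/(8RD^2)\}$.

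Given a unique game, create a vertex $(u,x)$ for each game vertex $u$ and each $x\in\{0,1\}^L$. Identify all the vertices $(u,\mathbf 1)$ with $\top$, and all the vertices $(u,\mathbf 0)$ with $\bot$. A set $B$ then defines Boolean functions $F_u$, with $F_u(x)=1$ exactly when $(u,x)\in B$. Below, $e=(u,v)$ is a uniformly random edge and $p$ is uniform in $[0,1]$. The objective has three parts.

1. For every game vertex $w$ and every $x\le y$, a single-arc group charges $C+1$ if $F_w(x)>F_w(y)$.

2. For each left vertex $u$ and each $i\in[R]$, a group contains the arcs from $(u,y)$ to $(u,x)$. Each arc is weighted by the probability of $(x,y)$ under the coordinatewise monotone coupling of $\mu_{(i-1)/R}$ and $\mu_{i/R}$. For monotone $F_u$, the weight of the cut is $\Delta_{u,i}=\mu_{i/R}(F_u)-\mu_{(i-1)/R}(F_u)$. We choose the coefficients so that these groups contribute $R^\nu\,\mathbb E_e\sum_i\Delta_{u,i}^\beta$.

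3. Single-arc groups contribute $K\Pr_{e,\,p,\,x\sim\mu_p}[F_u(x\circ\pi_e)\ne F_v(x)]$.

The first two parts cannot both vanish, so the optimum is positive.

If a labelling satisfies a $1-\eta$ fraction of the edges, let $F_u(x)$ be the coordinate of $x$ given by the label of $u$. The cost is at most $0+1+K\eta\le2$.

Conversely, suppose some $B$ costs at most $C$. Then all the functions are monotone. By the choice of $R$, with probability at least $\frac12$ we have $\Delta_{u,i}\le\frac18$ for all $i$.

For such a $u$, let $i$ be the first index with $\mu_{i/R}(F_u)\ge\frac12$. Then $2\le i\le R-1$, and $\mu_p(F_u)\in[\frac38,\frac58]$ for all $p\in[\frac{i-1}R,\frac iR]$. By Russo's formula, $I_p(F_u)\le R/4$ on at least half of this interval. So with probability at least $1/(4R)$ over $(e,p)$, the function $F_u$ has mean in $[\frac38,\frac58]$ and is within $0.01$ of a $D$-junta.

By the third part and Markov's inequality, the distance between $F_u(x\circ\pi_e)$ and $F_v(x)$ exceeds $0.01$ with probability at most $100C/K=1/(8R)$. Hence there is a $p$ for which at least a $1/(8R)$ fraction of the edges have the first property and distance at most $0.01$. Call these edges *good*.

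For each vertex whose function is within $0.02$ of a $D$-junta under this $\mu_p$, fix such a junta. Label the vertex with a random coordinate of the junta.

Both endpoints of a good edge have juntas. After applying $\pi_e$, the two juntas are within $0.05$ of each other, and their means lie in $[\frac13,\frac23]$. If they used disjoint coordinates they would be independent, and would differ with probability at least $\frac13$. So they share a coordinate, and the edge is satisfied with probability at least $1/D^2$.

Some labelling therefore satisfies a fraction $1/(8RD^2)>\eta$ of the edges. Thus it is NP-hard to distinguish cost at most $2$ from cost greater than $C$. ∎

*Proof of Theorem 1.2.* Take an instance of Power Cut with at most $N$ vertices, at most $N$ arcs in total, and no empty group. Let its optimum be $\Theta$, so that $1\le\Theta\le N^\beta$. We build a scheduling instance whose optimum is $N\Theta$ up to factors that depend only on $\beta$. The theorem then follows from Lemma 4.1.

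Let $T=2Nq$, and let $Z$ be a polynomially bounded integer with $Z^{\nu/2}\ge N^{\beta+2}$. A job of work $\rho$ and duration $p$ uses energy $\rho^\beta/p^\nu$.

**Time line.** There are phases $0,1,\dots,4T+2$, each made of *bins*.

- An even phase consists of $Z^4$ bins of length $1$.
- A phase congruent to $1$ modulo $4$ is one *long* bin, of length $Z^2$.
- A phase congruent to $3$ modulo $4$ is one *short* bin, of length $Z$.

There is a gap of length $1$ between consecutive bins, and one at each end. Each gap has a *marker* job with $\rho^\beta=Z^{-4-\nu}$ and weight $Z^\nu$, which is released at the start of the gap and due at its end. The markers form a chain. Every other job follows the first marker and precedes the last one. It has release date $0$, weight $1$, and is due at the end of the last gap.

**Vertices.** For each vertex $u$ and each $0\le k\le4T$ there is an *element* $(u,k)$.

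- For even $k$, it consists of $Z^4$ *small* jobs with $\rho^\beta=Z^{-4-\nu}$.
- For odd $k$, it is one *large* job with $\rho^\beta=Z^{\nu/2}$.

All jobs of $(u,k)$ precede all jobs of $(u,k+1)$. Precedence constraints with the markers confine $(u,k)$ to phases $k$, $k+1$ and $k+2$. They confine $(\top,k)$ to phase $k+2$, and $(\bot,k)$ to phase $k$.

**Arcs.** For each *round* $0\le i<T$ and each arc $(u,v)$ of $G_{i\bmod q}$, there is a *test* job with $\rho^\beta=Z^\nu$. It follows $(u,4i)$ and precedes $(v,4i+4)$.

Rounding the works and weights to powers of two and scaling them to integers changes the optimum, up to a common scale, by a factor that depends only on $\beta$.

**Upper bound.** Let $B$ be an optimal cut. Run each marker in its gap. Run $(u,k)$ in phase $k+2$ if $u\in B$, and in phase $k$ otherwise, with one of its small jobs in each unit bin when $k$ is even. Place the round-$i$ test job of an arc $(u,v)$ as follows:

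- in phase $4i+1$ if $u\notin B$;
- in phase $4i+5$ if $u,v\in B$;
- in the short bin of phase $4i+3$ if the arc leaves $B$.

Use a constant speed in each bin. All precedence constraints hold, and no job is late.

The markers and the unit bins use energy $O(TN^\beta Z^{-\nu})$ in total. A long bin uses at most $(3N)^\beta Z^{-\nu}$. The short bin of round $i$ uses at most $2^\nu\big(N^\beta Z^{-\nu/2}+\mathrm{cut}_{i\bmod q}(B)^\beta\big)$. Each group is used in $2N$ rounds, so the total is $O_\beta(N\Theta)$.

**Lower bound.** We show that every schedule costs at least $4^{-\nu}N\Theta$. Since $N\Theta\le Z^{\nu/2}$, we may assume that the cost is less than $4^{-\nu}Z^{\nu/2}$. Then every marker is late by less than $1$.

Say that a job is *in* a bin if it runs between the two markers of that bin. For a bin of length $\ell$, these jobs run within a span of at most $\ell+3\le4\ell$. By convexity, if their total work is $\rho$, they use energy at least $\rho^\beta/(4\ell)^\nu$.

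It follows that no large job and no test job is in a unit bin. It also follows that no even element lies entirely in one long or short bin, since that would cost at least
$$\frac{Z^{4\beta}Z^{-4-\nu}}{(4Z^2)^\nu}=4^{-\nu}Z^\nu.$$
So each element $(u,k)$ has a job in phase $k$ or in phase $k+2$. Choose one such job, and let $B_k$ be the set of vertices $u$ for which it is in phase $k+2$. Then $\top\in B_k$ and $\bot\notin B_k$. The precedence constraints give $B_k\subseteq B_{k+1}$.

If $u\in B_{4i}$ and $v\notin B_{4i+4}$, the round-$i$ test job of $(u,v)$ lies in phases $4i+2$ to $4i+4$. It must therefore be in the short bin of phase $4i+3$.

Divide the rounds into $2N$ blocks of $q$ consecutive rounds. The sets $B_k$ grow at most $N$ times, so in at least $N$ blocks they all equal one set $B$. The short bins of such a block use energy at least
$$4^{-\nu}\sum_{i=0}^{q-1}\mathrm{cut}_i(B)^\beta\ge4^{-\nu}\Theta.$$
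This proves the lower bound.

The schedule in the upper bound meets every deadline, so the reduction also applies to hard deadlines. ∎

## 5 Conclusion

Non-preemptive scheduling for energy plus arbitrary completion costs has a constant-factor approximation on any number of identical machines, with either release dates or precedence constraints. Under the Unique Games Conjecture, it is NP-hard to approximate within any constant when both are present.

Our constants are large, and we have not tried to optimize them. The SRB algorithm bounds the moments of the speed-up of each job, but it does not bound the largest speed-up by a constant. A polynomial-time $O(1)$-speed $O(1)$-approximation for fixed processing times on parallel machines therefore does not follow from this work. It also remains open whether the approximation scheme of [16] for parallel machines can be made polynomial.
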